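\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mim}{mim}

\title{Graphs of twin-width at most~2 have mim-width at most~4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet and Chang recently bounded the mim-width of graphs of twin-width at most~$2$ by~$8$.
We give a short, self-contained proof of their theorem, which also lowers the bound to~$4$.
The branch decomposition is built by a single merging rule, in one pass over a $2$-sequence, and this takes $O(n^2)$ time on an $n$-vertex graph.
\end{abstract}

\section{Introduction}

Twin-width, due to Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW22}, measures how well a graph can be shrunk to a point by merging sets of vertices, two at a time.
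Two of the current sets form a red edge when they are neither fully adjacent nor fully nonadjacent.
If no set is ever in more than $d$ red edges, the process is a \emph{$d$-sequence}, and the graph has twin-width at most~$d$.
Mim-width, due to Vatshelle~\cite{Vatshelle12}, asks instead for a recursive bipartition of the vertex set in which no cut is crossed by a large induced matching.

Several results relate twin-width~$2$ to decompositions along trees.
Bergougnoux et al.~\cite{BGGHPS23} bounded the treewidth of graphs of twin-width at most~$2$ that exclude a fixed biclique as a subgraph.
Heinrich et al.~\cite{HLPR26} bounded the rank-width when a fixed semi-induced half-graph is excluded, and conjectured that the mim-width is bounded with no exclusion at all.
Bonnet and Chang~\cite[Theorem~1.1]{BC26} proved this conjecture: they turn any $2$-sequence, in polynomial time, into a branch decomposition of mim-width at most~$8$.

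\paragraph{Our contributions.}
We prove the theorem of Bonnet and Chang by a simpler argument, and with half the width.

\begin{theorem}\label{thm:main}
If an $n$-vertex graph $G$ has twin-width at most~$2$, then it has mim-width at most~$4$.
Moreover, a branch decomposition of mim-width at most~$4$ can be computed from $G$ and a $2$-sequence of $G$ in time $O(n^2)$.
\end{theorem}

Each part of the sequence owns a set of vertices, called its \emph{cluster}.
Initially every vertex owns itself, and ownership changes by one rule:
\begin{quote}
\emph{When two parts are merged, the new part takes over their clusters and the clusters of their common red neighbors.}
\end{quote}
Clusters are only ever united, so they form a tree.
An induction shows that a part differs from its cluster by one well-behaved set of vertices per incident red edge.
The bound on the cuts then follows by counting.

Three ideas come from earlier work.
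Bonnet and Chang~\cite{BC26} introduced \emph{fringes}, which are vertex sets moved across a red edge so that a chain graph remains, and they bounded cuts by counting two fringes and two chain graphs.
We keep this count, and we use their term for the sets that play the same role here.
The way chain graphs survive a merge is the argument of Heinrich et al.~\cite[Lemma~21]{HLPR26} for $1$-sequences.
Reading a branch decomposition off sets that grow along a contraction sequence goes back to the work of Bonnet, Kim, Reinald, and Thomass\'e~\cite{BKRT22} on red components of bounded size.

What is new is the rule above.
In~\cite{BC26}, a fringe is found by tracing a red edge back through the sequence, and a partition is then derived separately at each step.
Much of the proof goes into showing that these partitions are nested and branch boundedly, with separate cases for the ends of red paths and for short red cycles.
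Making the resulting tree subcubic then doubles the width.
Here nestedness holds by definition, the shape of the red components plays no role, and the tree is binary from the start.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the definitions.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, using no outside result, and ends with its algorithmic consequences.

\section{Preliminaries}\label{sec:prelim}

We work with a finite simple graph $G$ and write $\overline X=V(G)\setminus X$ for $X\subseteq V(G)$.
Given disjoint $X,Y\subseteq V(G)$, the bipartite graph $G[X,Y]$ has sides $X$ and $Y$ and inherits the edges of $G$ between them.
The sets $X$ and $Y$ are \emph{homogeneous} if $G[X,Y]$ is complete bipartite or edgeless.
A vertex $v$ \emph{splits} a set $S$ if $v\notin S$ and $v$ has both a neighbor and a non-neighbor in~$S$.

\subsection{Induced matchings and mim-width}

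A matching of $G[X,Y]$ is \emph{induced} if no other edge of $G[X,Y]$ joins two of its endpoints, and $\mim_G(X,Y)$ is the largest size of such a matching.
We call $G[X,Y]$ a \emph{chain graph} if $\mim_G(X,Y)\le1$.
If $ab$ and $cd$ are two edges of an induced matching, with $a$ and $c$ on the same side, then $b$ is adjacent to $a$ and not to $c$.
Hence $b$ splits every set that contains $a$ and $c$ but not~$b$.
We use this fact without further mention.

A \emph{branch decomposition} of $G$ is a tree of maximum degree at most~$3$ whose leaves are identified with the vertices of~$G$.
Deleting an edge of the tree divides the leaves into a cut $(X,\overline X)$, and the \emph{mim-width} of the decomposition is the largest value of $\mim_G(X,\overline X)$ over these cuts.
The \emph{mim-width} of $G$ is the least mim-width of a branch decomposition of $G$; it is $0$ if $G$ has at most one vertex.

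\subsection{Contraction sequences}

Two distinct parts $P,Q$ of a partition of $V(G)$ are \emph{red neighbors}, and $PQ$ is a \emph{red edge}, if they are not homogeneous.
In particular, a vertex that splits $P$ lies in a red neighbor of~$P$.

Let $n=|V(G)|$.
A \emph{$d$-sequence} of $G$ is a list $\mathcal P_n,\ldots,\mathcal P_1$ of partitions of $V(G)$ in which $\mathcal P_n$ consists of singletons, each $\mathcal P_{i-1}$ arises from $\mathcal P_i$ by replacing two parts with their union, and every part of every $\mathcal P_i$ has at most $d$ red neighbors in $\mathcal P_i$.
The least $d$ for which such a list exists is the \emph{twin-width} of~$G$.

\section{Graphs of twin-width at most~2 have mim-width at most~4}\label{sec:main}

From now on, $G$ has $n\ge2$ vertices and $\mathcal P_n,\ldots,\mathcal P_1$ is a $2$-sequence of~$G$.

\subsection{Clusters and fringes}

We define a \emph{cluster} $K_i(P)\subseteq V(G)$ for every $i$ and every $P\in\mathcal P_i$, starting with $K_n(\{v\})=\{v\}$.
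Suppose that $\mathcal P_{i-1}$ arises by merging $A,B\in\mathcal P_i$, and let $\mathcal S$ be the set of common red neighbors of $A$ and $B$ in $\mathcal P_i$.
Note that $|\mathcal S|\le2$, and that \emph{a part in $\mathcal S$ has no red neighbor in $\mathcal P_i$ other than $A$ and~$B$}.
For $P\in\mathcal P_{i-1}$, set
\[
K_{i-1}(P)=
\begin{cases}
K_i(A)\cup K_i(B)\cup\bigcup_{R\in\mathcal S}K_i(R) & \text{if } P=A\cup B,\\
\emptyset & \text{if } P\in\mathcal S,\\
K_i(P) & \text{otherwise.}
\end{cases}
\]
For each $i$, every vertex thus lies in the cluster of exactly one part of $\mathcal P_i$.

The \emph{fringe} of two distinct parts $P,Q\in\mathcal P_i$ is the set of vertices that lie in one of them and are owned by the other:
\[
F_i(P,Q)=F_i(Q,P)=\bigl(P\cap K_i(Q)\bigr)\cup\bigl(Q\cap K_i(P)\bigr).
\]

\begin{lemma}\label{lem:invariant}
Let $P,Q\in\mathcal P_i$ be distinct, and let $F=F_i(P,Q)$.
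\begin{enumerate}[{\rm (1)}]
\item If $PQ$ is not a red edge, then $F=\emptyset$.
\item The graph $G[P\setminus F,Q\setminus F]$ is a chain graph.
\item If $F$ meets $P$, then $F\subseteq P$ and every vertex that splits $F$ lies in $Q$. The same holds with $P$ and $Q$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=n$, the parts are singletons and the fringes are empty, so there is nothing to prove.
Assume the lemma for $\mathcal P_i$, let $A,B,\mathcal S$ be as above, and let $F=F_{i-1}(P,Q)$ for distinct $P,Q\in\mathcal P_{i-1}$.
Up to symmetry, there are three cases.

\medskip\noindent
\emph{Case 1: neither $P$ nor $Q$ is $A\cup B$.}
If neither part is in $\mathcal S$, their clusters are unchanged.
If one of them is in $\mathcal S$, then $PQ$ is not red, so $F_i(P,Q)=\emptyset$ by~(1); the fringe stays empty because neither cluster grows.
Either way $F=F_i(P,Q)$, and the three statements carry over.

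\medskip\noindent
\emph{Case 2: $P=A\cup B$ and $Q\in\mathcal S$.}
The only red neighbors of $Q$ in $\mathcal P_i$ are $A$ and $B$, so (1) gives $Q\subseteq K_i(A)\cup K_i(B)\cup K_i(Q)\subseteq K_{i-1}(P)$.
As $K_{i-1}(Q)=\emptyset$, we get $F=Q$.
Now (1) holds because $PQ$ is red, (2) holds because $Q\setminus F$ is empty, and (3) holds because every vertex that splits $Q$ lies in $A$ or~$B$.

\medskip\noindent
\emph{Case 3: $P=A\cup B$ and $Q\notin\mathcal S$.}
We may assume that $B$ and $Q$ are homogeneous.
Then $Q$ has no red neighbor in $\{B\}\cup\mathcal S$.
By~(1), $Q$ misses the cluster $K_i(R)$ of every $R\in\{B\}\cup\mathcal S$, and $B$ misses $K_i(Q)$.
Therefore $F=F_i(A,Q)$.
Since $A\subseteq P$, statements (1) and (3) for $P,Q$ follow from those for $A,Q$.
Finally, $G[P\setminus F,Q\setminus F]$ is the chain graph $G[A\setminus F,Q\setminus F]$ with the vertices of $B$ added.
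None of these vertices splits $Q$, so none lies in an induced matching of size~$2$ in this bipartite graph.
This proves~(2).
\end{proof}

\subsection{Induced matchings across clusters}

In this subsection we fix $i$ and write $K$ and $F$ for $K_i$ and $F_i$.
Parts, clusters, fringes, and red edges are those of $\mathcal P_i$, and (1)--(3) refer to Lemma~\ref{lem:invariant}.

\begin{lemma}\label{lem:fringe}
Let $X$ be a union of clusters, and let $M$ be an induced matching of $G[X,\overline X]$.
Then each fringe contains at most one endpoint of~$M$.
\end{lemma}

\begin{proof}
Suppose that $F(P,Q)$ contains two endpoints $a,c$ of $M$.
By~(1), $PQ$ is red.
By~(3), we may assume that $F(P,Q)\subseteq P$, and hence $F(P,Q)\subseteq K(Q)$.
The cluster $K(Q)$ lies on one side of the cut, so $M$ has two distinct edges $ab,cd$ with $b,d\notin K(Q)$.
Both $b$ and $d$ split $F(P,Q)$, so $b,d\in Q$ by~(3).

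By~(1), each vertex of $Q\setminus K(Q)$ lies in $F(Q,R)$ for some red neighbor $R$ of $Q$, and $R\ne P$ because $F(P,Q)$ misses~$Q$.
As $Q$ has at most one red neighbor besides $P$, the same $R$ serves for $b$ and~$d$.
By~(3), $F(Q,R)$ is contained in $Q$ and is split only by vertices of~$R$.
But it contains $b$ and $d$, so it is split by $a\in P$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\mathcal I$ consist of one part or of the two ends of a red edge, and let $X=\bigcup_{P\in\mathcal I}K(P)$.
Then $\mim_G(X,\overline X)\le4$.
\end{lemma}

\begin{proof}
Call a red edge with exactly one end in $\mathcal I$ a \emph{boundary edge}.
There are at most two of them, and if $|\mathcal I|=2$, each part in $\mathcal I$ is incident with at most one.
Let $W$ be the union of the fringes of the boundary edges, and let $U$ be the union of the parts in $\mathcal I$.
By~(1), every vertex of $X\setminus U$ or $U\setminus X$ lies in~$W$.

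Let $M$ be an induced matching of $G[X,\overline X]$.
By Lemma~\ref{lem:fringe}, at most two edges of $M$ have an endpoint in $W$.
It remains to show that the set $M'$ of the other edges has size at most~$2$.
Each edge of $M'$ joins a vertex of $X\cap U$ to a vertex of $\overline X\cap\overline U$.

Suppose that at least two edges of $M'$ have an endpoint in a part $P\in\mathcal I$.
The other endpoint of each of them splits $P$ and is outside $U$, so it lies in a part $Q$ such that $PQ$ is a boundary edge.
Since $M'$ avoids $F(P,Q)$, statement~(2) allows at most one edge of $M'$ between $P$ and~$Q$.
Hence $P$ is incident with two boundary edges, and exactly two edges of $M'$ have an endpoint in $P$.
The former forces $\mathcal I=\{P\}$, so $|M'|=2$.
If there is no such part $P$, then $|M'|\le|\mathcal I|\le2$.
\end{proof}

\subsection{Constructing the branch decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
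We follow the sequence and keep, for each nonempty cluster, a rooted binary tree whose leaves are the vertices of that cluster.
At the start these trees are single nodes.
To \emph{join} two trees is to make their roots the children of a new node.
An empty cluster has the empty tree, and joining a tree with the empty tree leaves it unchanged.

Consider the step that merges $A,B\in\mathcal P_i$, with set $\mathcal S$ of common red neighbors.
As $|\mathcal S|\le2$, we can partition $\{A,B\}\cup\mathcal S$ into sets $\mathcal I_A\ni A$ and $\mathcal I_B\ni B$ of size at most~$2$.
Each of them consists of one part or of the two ends of a red edge of $\mathcal P_i$.
Join the trees of the parts in $\mathcal I_A$, do the same for $\mathcal I_B$, and join the two results.
This gives the tree of $K_{i-1}(A\cup B)$.
The set of leaves below a node created in this step is one of
\[
\bigcup_{P\in\mathcal I_A}K_i(P),\qquad \bigcup_{P\in\mathcal I_B}K_i(P),\qquad K_{i-1}(A\cup B).
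\]
Lemma~\ref{lem:cut} applies to these three sets, and also to the initial clusters $K_n(\{v\})$.

The last cluster is $K_1(V(G))=V(G)$, so its tree is a branch decomposition of~$G$.
Each of its cuts separates the leaves below some node from the other leaves.
Its mim-width is therefore at most~$4$.

For the running time, keep a table that records, for each pair of current parts, whether they are fully adjacent, fully nonadjacent, or red neighbors.
The table is initialized in time $O(n^2)$.
At each of the $n-1$ steps, finding $\mathcal S$ and updating the table take time $O(n)$, and there are at most three joins.
\end{proof}

The construction uses only the merges and the red edges, which are the same for $G$ and its complement.
So, as in~\cite{BC26}, the same tree also bounds the mim-width of the complement, here by~$4$.
We do not know whether the constant~$4$ is optimal.

\subsection{Graph problems}

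The algorithmic consequences in~\cite{BC26} now follow from a decomposition of width~$4$ in place of~$8$.
We state some of them.

\begin{corollary}[\cite{BC26}]
When the input graph comes with a $2$-sequence, there are polynomial-time algorithms for \textsc{Minimum Dominating Set}, \textsc{Weighted Feedback Vertex Set}, \textsc{Longest Induced Path}, and, for each fixed $k$, \textsc{$k$-Coloring}.
\end{corollary}

\begin{proof}
Each of these problems has an $n^{O(w)}$-time algorithm on $n$-vertex graphs supplied with a branch decomposition of mim-width $w$.
See~\cite{BDJ23} for the first and the last, \cite{JKT20b} for the second, and~\cite{JKT20a} for the third.
Theorem~\ref{thm:main} supplies such a decomposition with $w\le4$.
\end{proof}

\paragraph*{AI disclosure.}
The proof and the text of this paper were produced by Claude, an AI model.

\begin{thebibliography}{9}

\bibitem{BDJ23}
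B.~Bergougnoux, J.~Dreier, and L.~Jaffke.
A logic-based algorithmic meta-theorem for mim-width.
In \emph{SODA 2023}.

\bibitem{BGGHPS23}
B.~Bergougnoux, J.~Gajarsk\'y, G.~Gu\'spiel, P.~Hlin\v{e}n\'y, F.~Pokr\'yvka, and M.~Soko{\l}owski.
Sparse graphs of twin-width 2 have bounded tree-width.
In \emph{ISAAC 2023}, LIPIcs 283, 11:1--11:13.

\bibitem{BC26}
\'E.~Bonnet and Y.~Chang.
Graphs of twin-width at most 2 have bounded mim-width.
arXiv:2611.39623, 2026.

\bibitem{BKRT22}
\'E.~Bonnet, E.~J. Kim, A.~Reinald, and S.~Thomass\'e.
Twin-width VI: the lens of contraction sequences.
In \emph{SODA 2022}. arXiv:2111.00282.

\bibitem{BKTW22}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{Journal of the ACM}, 69(1), 2022.

\bibitem{HLPR26}
I.~Heinrich, M.~Lichter, K.~Pakhomenko, and S.~Ra{\ss}mann.
Weisfeiler-Leman on graphs of small twin-width.
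In \emph{WG 2026}, LIPIcs 376, article 26. arXiv:2601.05892.

\bibitem{JKT20a}
L.~Jaffke, O.~Kwon, and J.~A. Telle.
Mim-width I. Induced path problems.
\emph{Discrete Applied Mathematics}, 278, 2020.

\bibitem{JKT20b}
L.~Jaffke, O.~Kwon, and J.~A. Telle.
Mim-width II. The feedback vertex set problem.
\emph{Algorithmica}, 82, 2020.

\bibitem{Vatshelle12}
M.~Vatshelle.
\emph{New Width Parameters of Graphs}.
PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
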